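\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\G{\Gamma}
\def\mz{{\mathbb Z}}
\def\Aut{{\rm Aut}}
\def\Cay{{\rm Cay}}
\def\Dip{{\rm Dip}}
\def\GD{{\rm GD}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\PSU{{\rm PSU}}
\def\PSp{{\rm PSp}}
\def\CD{{\mathcal{CD}}}
\def\CGD{{\mathcal{CGD}}}

\begin{document}

\title{Basic pentavalent symmetric graphs of order twice a prime power: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected pentavalent symmetric graph is called {\em basic} when every nontrivial normal subgroup of its automorphism group has at most two orbits on vertices. Feng, Zhou and Li determined the basic graphs of order $2p^n$, $p$ a prime, together with their automorphism groups. We give a short proof of their theorem. It uses no computer calculation, no census of small graphs and no classification of vertex stabilizers. The infinite families are treated as a single family, indexed by the divisors of $1+x+x^2+x^3+x^4$ over $\mz_p$, and their automorphism groups are obtained from the centralizer of a minimal normal subgroup. The symmetric elementary abelian covers of the dipole $\Dip_5$ and their automorphism groups are recovered on the way.

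\medskip
\noindent{\bf Key Words:} Symmetric graph, basic graph, Cayley graph, normal cover.\\
{\bf Mathematics Subject Classification:} 05C25, 20B25.
\end{abstract}

\section{Introduction}

For a group $G$ acting on a set, $G_u$ is the stabilizer of the point $u$. The action is {\em semiregular} when all stabilizers are trivial, and {\em regular} when it is also transitive. Throughout, $p$ is a prime and $n$ is a positive integer. We write $\mz_n$ for the integers modulo $n$, $D_n$ for the dihedral group of order $2n$, and $F_{20}$ for the Frobenius group of order $20$. The generalized dihedral group $\GD_{p^n}$ is $\mz_p^n\rtimes\mz_2$, where $\mz_2$ acts by inversion.

Our graphs are finite, simple and connected. The neighborhood of a vertex $u$ of $\G$ is written $\G(u)$, and orbits are orbits on vertices unless we say otherwise. An {\em arc} is an ordered pair of adjacent vertices, and $\G$ is {\em symmetric} when $\Aut(\G)$ is transitive on arcs. For $N\le\Aut(\G)$, the vertices of the {\em quotient} $\G_N$ are the orbits of $N$, two of them being adjacent when some edge of $\G$ joins them. If $N\unlhd\Aut(\G)$ and the valency is unchanged, then $\G$ is a {\em normal cover} of $\G_N$. A pentavalent symmetric graph is {\em basic} if every nontrivial normal subgroup of its automorphism group has at most two orbits.

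The study of symmetric graphs through their normal quotients goes back to Lorimer~\cite{Lor} and Praeger~\cite{P1}. For order $2p^n$, cubic symmetric graphs were treated in~\cite{FK} and tetravalent $2$-arc-transitive graphs in~\cite{ZF}. In valency five, Feng, Zhou and Li~\cite{FZL} proved that the basic graphs are $K_6$, the folded hypercube $FQ_4$, and the Cayley graphs $\CGD_{5^3}$, $\CD_p$ ($p=5$ or $5\mid p-1$), $\CGD^2_{p^2}$ ($5\mid p\pm1$) and $\CGD_{p^4}$ ($p=3$ or $p\ge7$) of Table~\ref{t1} below. They also found the automorphism groups. Their results are used in later work on order $2qp^n$~\cite{YFKL} and on covers of graphs of order $2p$~\cite{YFZ}.

The proof in~\cite{FZL} draws on the list of pentavalent vertex stabilizers~\cite{GF}, the classification of symmetric graphs of order $2p$~\cite{CO}, McKay's census~\cite{McK}, and the list of simple groups with at most four prime divisors~\cite{HL}. The graphs are found by solving voltage equations in each dimension. Their automorphism groups are found by counting Sylow subgroups for large $p$, and by {\sc Magma} for small $p$.

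In this paper we reprove Theorems~4.3, 5.2 and~5.3 of~\cite{FZL}; the classification of basic graphs is our Theorem~\ref{basic}. Of the four inputs just named we keep only the last, so the result still depends on the classification of finite simple groups. The other facts we quote are classical and are stated in Section~2. Three points account for the saving. First, the only information needed about stabilizers is the elementary fact that an edge stabilizer is a $\{2,3\}$-group. Second, all the Cayley graphs above have the form $X(f)$ for a divisor $f$ of $1+x+\cdots+x^4$, and one can tell from the divisors of $f$ whether $X(f)$ is basic. Third, for $p\ne5$ an automorphism of order $5$ of $X(f)$ commutes with no nontrivial translation. This makes the centralizer of a minimal normal subgroup semiregular, and so replaces both the Sylow counting and the computer.

The overall plan, which is to show that a minimal normal subgroup is abelian and then to recognize a cover of $\Dip_5$, is taken from~\cite{FZL}; see also~\cite{P2}. The description of elementary abelian covers by invariant subspaces is due to Malni\v c, Maru\v si\v c and Poto\v cnik~\cite{MMP}, who applied it to dipoles of prime valency. Theorem~\ref{cover} is essentially the pentavalent case of their description, with a direct proof. Divisors of $x^m\pm1$ are used in a similar way in~\cite{KMP}.

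\section{Preliminaries}

We collect here the results that we quote, and then prove an elementary lemma. The first proposition is read from~\cite[Theorem~I]{HL}, with~\cite[Theorem~3.2, Lemmas~3.4 and~3.5]{HL} for the groups $\PSL(2,q)$.

\begin{prop}\label{simple}
Let $T$ be a nonabelian simple group of order divisible by $5$.
\begin{enumerate}
\item[\rm(1)] If $T$ is a $\{2,3,5\}$-group, then $T$ is $A_5$, $A_6$ or $\PSU(4,2)$, of order $2^2\cdot3\cdot5$, $2^3\cdot3^2\cdot5$ or $2^6\cdot3^4\cdot5$.
\item[\rm(2)] If $|T|=2^a\cdot3^b\cdot5\cdot p^n$ with $p\ge7$, then $T$ is $A_7$, $A_8$, $A_9$, $M_{11}$, $M_{12}$, $\PSL(3,4)$, $\PSL(4,3)$, $\PSU(4,3)$, $\PSU(5,2)$, $\PSp(6,2)$, $\PSL(2,16)$, $\PSL(2,81)$ or $\PSL(2,p)$. In every case $n=1$.
\end{enumerate}
\end{prop}

\begin{prop}[see \cite{atlas}]\label{max}
The maximal subgroups of $A_5$ have index $5$, $6$ or $10$, those of $A_6$ have index $6$, $10$ or $15$, and those of $\PSU(4,2)$ have index $27$, $36$, $40$ or $45$. The subgroups of index $27$ are the point stabilizers in one action of degree $27$. Each has the form $E\rtimes A_5$, where $A_5$ acts faithfully on $E\cong\mz_2^4$, and $E$ fixes only one of the $27$ points.
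\end{prop}

This is the action on the lines of a cubic surface. The other $26$ points may be identified with the ten vectors $\pm e_i$ of ${\mathbb R}^5$ and the sixteen vectors $(\pm1,\dots,\pm1)$ with an even number of minus signs, and $E$ acts on them by even sign changes.

In the next proposition, (1) is Burnside's theorem \cite[Theorem~11.7]{W}, (2) is due to Wielandt \cite[\S31]{W}, and (3) is the classical description of the Paley biplane; see for example~\cite{CO}.

\begin{prop}\label{classical}
\leavevmode
\begin{enumerate}
\item[\rm(1)] A nonsolvable transitive group of prime degree is $2$-transitive.
\item[\rm(2)] A primitive group of degree $2p$ is $2$-transitive, or has subdegrees $1$, $s(2s+1)$ and $(s+1)(2s+1)$ for some positive integer $s$.
\item[\rm(3)] The incidence graph of the design formed by the translates of the nonzero squares in $\mz_{11}$ has automorphism group $\PGL(2,11)$.
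\end{enumerate}
\end{prop}

The following facts are standard, and (4) is in~\cite{Lor}. We include the proofs because they are short.

\begin{lemma}\label{local}
Let $\G$ be a pentavalent graph and $u$ a vertex. In {\rm(3)} and {\rm(4)}, let $N$ be a normal subgroup of an arc-transitive group $G\le\Aut(\G)$.
\begin{enumerate}
\item[\rm(1)] Edge stabilizers in $\Aut(\G)$ are $\{2,3\}$-groups. Hence $\Aut(\G)_u$ is a $\{2,3,5\}$-group of order not divisible by $25$, and each of its elements of order $5$ permutes $\G(u)$ cyclically.
\item[\rm(2)] If an abelian subgroup of $\Aut(\G)$ is edge-transitive, then $\G\cong K_{5,5}$.
\item[\rm(3)] If $N$ is not semiregular, then $N_u$ is transitive on $\G(u)$ and $N$ is edge-transitive.
\item[\rm(4)] If $N$ has more than two orbits, then $N$ is semiregular, $\G_N$ is pentavalent, and $G/N$ acts faithfully and arc-transitively on $\G_N$. In particular, the number of orbits is even.
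\end{enumerate}
\end{lemma}

\begin{proof}
(1) An automorphism of prime order at least $5$ that stabilizes an edge fixes both ends, and then fixes the four other edges at each end. By connectedness it fixes every vertex, which is absurd.

(2) The group, say $B$, has more elements than $\G$ has vertices, so being abelian it is not vertex-transitive. Thus its orbits form a bipartition and $B_u$ is transitive on $\G(u)$. As $B_u$ fixes $u^B$ pointwise, the five neighbors of $u$ have the same neighborhood.

(3) Since $N_u\unlhd G_u$, the orbits of $N_u$ on $\G(u)$ have a common length $1$ or $5$, which does not depend on $u$. If it is $1$, then $N_u=1$ by connectedness. If it is $5$, then any two edges that meet lie in the same orbit of $N$.

(4) An edge-transitive group has at most two orbits, so $N$ is semiregular by (3). The same holds for the kernel of $G$ on $\G_N$, which therefore equals $N$. The orbits of $N$ induce a $G_u$-invariant partition of $\G(u)$. If it had a single class, $\G_N$ would have at most two vertices. So it has five classes, and none lies in $u^N$ because $G_u$ permutes them transitively.
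\end{proof}

\section{Cayley graphs on $\GD_{p^n}$}

In this section we construct all the Cayley graphs at once and find the normalizers of their translation groups. Put
\[
R=\mz_p[x]/(x^5-1),\qquad \Phi=1+x+x^2+x^3+x^4 .
\]
The letters $f$ and $g$ will denote monic divisors of $\Phi$ in $\mz_p[x]$. Let $I_f=(x-1)fR$. Then $I_1$ is spanned by the differences $x^i-x^j$, the $I_f$ are all the ideals of $R$ contained in $I_1$, and $I_f\subseteq I_g$ exactly when $g\mid f$.

Let $f$ have degree $n\ge1$, and put $P=I_1/I_f\cong\mz_p^n$. Define a bipartite graph $X(f)$ on the subset $P\cup(1+P)$ of $R/I_f$ by
\[
v\sim v+x^i\qquad(v\in P,\ i\in\mz_5).
\]
Since $x-1\notin I_f$, the five powers of $x$ are distinct modulo $I_f$. So $X(f)$ is a connected pentavalent graph of order $2p^n$. We identify $P$ with the group of translations by its elements. The involution $h\colon v\mapsto1-v$ is an automorphism that inverts $P$ and exchanges the two parts. Hence $D=\langle P,h\rangle\cong\GD_{p^n}$ is regular, and
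\begin{equation}\label{cay}
X(f)\cong\Cay(D,\{h,s_1h,s_2h,s_3h,s_4h\}),\qquad s_i=x^i-1\in P.
\end{equation}

The group $S_5$ acts linearly on $R$ by permuting $1,x,\dots,x^4$. A permutation that maps $I_f$ onto $I_g$ induces an isomorphism from $X(f)$ to $X(g)$. In particular, the stabilizer $H_f$ of $I_f$ in $S_5$ acts faithfully on $X(f)$ and fixes $0$. It always contains the $5$-cycle $\sigma\colon v\mapsto xv$. The normalizer $F_{20}$ of $\langle\sigma\rangle$ in $S_5$ is generated by $\sigma$ and the ring automorphisms $\mu_k\colon x\mapsto x^k$, $k\in\mz_5^*$.

It is easy to list the divisors $f$. If $p=5$, then $\Phi=(x-1)^4$, and every $\mu_k$ fixes every $I_f$. If $p\ne5$, let $\ell$ be a primitive fifth root of unity in an extension of $\mz_p$. The divisors are the polynomials $\prod_{j\in J}(x-\ell^j)$ with $J\subseteq\mz_5^*$ and $pJ=J$, and $\mu_k$ maps the ideal belonging to $kJ$ onto the one belonging to $J$. Up to multiplication by $\mz_5^*$, the nonempty subsets of $\mz_5^*$ are
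\begin{equation}\label{sets}
\{1\},\quad\{1,3\},\quad\{1,4\},\quad\{2,3,4\},\quad\{1,2,3,4\},
\end{equation}
and their stabilizers in $\mz_5^*$ have orders $1,1,2,1,4$. Thus every $f\ne1$ appears in Table~\ref{t1} for some choice of $\ell$, and the graph in each row does not depend on that choice.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
$X(f)$ & $p$ & $f$ & $H_f$\\ \hline
$\CD_p$ & $5\mid p-1$ & $x-\ell$ & $\mz_5$\\
$\CGD^1_{p^2}$ & $5\mid p-1$ & $(x-\ell)(x-\ell^3)$ & $\mz_5$\\
$\CGD^2_{p^2}$ & $5\mid p\pm1$ & $(x-\ell)(x-\ell^4)$ & $D_5$\\
$\CGD_{p^3}$ & $5\mid p-1$ & $\Phi/(x-\ell)$ & $\mz_5$\\
$\CGD_{p^4}$ & any & $\Phi$ & $S_5$\\ \hline
$\CD_5=K_{5,5}$ & $5$ & $x-1$ & $F_{20}$\\
$\CGD^1_{5^2}$ & $5$ & $(x-1)^2$ & $F_{20}$\\
$\CGD_{5^3}$ & $5$ & $(x-1)^3$ & $S_5$\\ \hline
\end{tabular}
\caption{The graphs $X(f)$}\label{t1}
\end{table}

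The names agree with those of \cite{FZL}. To see this, identify $P$ with $\mz_p[x]/(f)$, so that $s_i=1+x+\cdots+x^{i-1}$, and put $\ell=1$ if $p=5$. For $n=1$ and $n=4$, (\ref{cay}) is then the definition in~\cite{FZL}. For $n=3$ we have $s_3=-\ell^2s_1-\ell s_2-\ell^{-1}s_4$. For $f=x^2-tx+r$ we have $s_2=(1+t)s_1+rs_4$ and $s_3=r^{-1}s_1+(1+tr^{-1})s_4$, where $(t,r)$ is $(-(\ell+1)^{-1},\ell^{-1})$ or $((\lambda-1)/2,1)$ with $\lambda^2=5$. These are the connection sets used there.

The formula for the normalizer in the next theorem is an instance of a general one for bi-Cayley graphs~\cite{ZF2}.

\begin{theorem}\label{normalizer}
Let $A=\Aut(X(f))$. Then $N_A(P)=D\rtimes H_f$, this group is arc-transitive, and $H_f$ is as in Table~{\rm\ref{t1}}. The subgroups of $P$ that are normal in $N_A(P)$ are the groups $I_g/I_f$ with $g\mid f$ and $H_f\le H_g$.
\end{theorem}

\begin{proof}
The group $H_f$ normalizes $P$ and $D$, and $D\rtimes H_f$ is arc-transitive because $\sigma\in H_f$. Give the edge $\{v,v+x^i\}$, $v\in P$, the color $i$. The color classes are the orbits of $P$ on edges, so any $\alpha\in N_A(P)$ fixing $0$ permutes them by some $\pi\in S_5$. The walk from $0$ with colors $i_1,i_2,i_3,\dots$ ends at $c+I_f$, where $c=x^{i_1}-x^{i_2}+x^{i_3}-\cdots$, and its image under $\alpha$ ends at $c^\pi+I_f$. Every $c\in I_1\cup(1+I_1)$ arises from a walk. Taking $c\in I_f$ shows that $\pi\in H_f$, and then $\alpha=\pi$. Hence $N_A(P)=D\rtimes H_f$.

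As $\sigma\in H_f$, either $H_f\le F_{20}$ or $A_5\le H_f$, and $H_f\cap F_{20}$ is known from the discussion of~(\ref{sets}). If $f=\Phi$, or if $p=5$ and $f=(x-1)^3$, then $I_f$ is $0$ or $\mz_p\Phi$, and so $H_f=S_5$. In all other cases $I_f\not\subseteq\mz_p\Phi$, so some $c\in I_f$ is moved by a $3$-cycle $\rho$. Then $d=c-c^\rho$ has a coefficient $d_i\ne0$ and two coefficients $d_j=d_k=0$. If $A_5\le H_f$, then $I_f$ contains $d-d^{(i\,j\,k)}=d_i(x^i-x^j)$, which is impossible. This gives the last column of the table.

Finally, every subgroup of $P$ is normal in $D$, and it is invariant under $\sigma$ exactly when its preimage in $R$ is an ideal $I_g$ with $g\mid f$. The last assertion follows.
\end{proof}

\section{Elementary abelian covers of $\Dip_5$}

The dipole $\Dip_5$ is the multigraph with two vertices and five parallel edges. A pentavalent graph is a {\em symmetric $\mz_p^n$-cover of $\Dip_5$} if it has a semiregular group of automorphisms $N\cong\mz_p^n$ whose orbits form a bipartition and whose normalizer is arc-transitive. By Theorem~\ref{normalizer}, each $X(f)$ is such a cover. We now show that there are no others.

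\begin{theorem}\label{cover}
Let $\G$ be a pentavalent graph, and let $N\cong\mz_p^n$ be a semiregular subgroup of $\Aut(\G)$ with two orbits. Suppose that $N$ is normalized by an automorphism $\alpha$ of order $5$ that fixes a vertex $u$. Then $\G\cong X(f)$ for some $f$ of degree $n$. In particular, the symmetric elementary abelian covers of $\Dip_5$ are the graphs in Table~{\rm\ref{t1}}.
\end{theorem}

\begin{proof}
The automorphism $\alpha$ preserves both orbits of $N$ and permutes $\G(u)$ cyclically. So $\G(u)$ lies in one orbit, and by connectedness this is not $u^N$. The two orbits have equal size, so they form a bipartition.

Write $N$ additively, and make it a $\mz_p[x]$-module by letting $x$ act as conjugation by $\alpha$. Choose $w\in\G(u)$, and let $w^\alpha=w^a$ with $a\in N$. By induction $w^{\alpha^i}=w^{a_i}$, where $a_i=(1+x+\cdots+x^{i-1})a$. So the edges of $\G$ are the pairs $\{u^b,w^{b+a_i}\}$ with $b\in N$. By connectedness the $a_i$ generate $N$, and $\alpha^5=1$ gives $\Phi a=0$. Thus $a$ generates the module $N$, and its annihilator is $(f)$ for a divisor $f$ of $\Phi$ of degree $n$. The map
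\[
u^{ca}\mapsto(x-1)c,\qquad w^{ca}\mapsto1+(x-1)c\qquad(c\in\mz_p[x])
\]
is therefore a bijection onto the vertex set of $X(f)$. It takes $\{u^{ca},w^{ca+a_i}\}$ to $\{v,v+x^i\}$ with $v=(x-1)c$, so it is an isomorphism.
\end{proof}

\section{Basic graphs and their automorphism groups}

We begin with minimal normal subgroups. For $n\ge2$ the next lemma is essentially \cite[Lemma~5.1]{FZL}. The proof below works with the action on edges, and it includes the case $n=1$.

\begin{lemma}\label{minimal}
Let $\G$ be a pentavalent graph of order $2p^n$ other than $K_6$, $K_{5,5}$ and $\CD_{11}$, and let $G\le\Aut(\G)$ be arc-transitive. Then each minimal normal subgroup $N$ of $G$ is a semiregular elementary abelian $p$-group.
\end{lemma}

\begin{proof}
If $N$ is semiregular, then $|N|$ divides $2p^n$, so $N$ is solvable and hence elementary abelian. It is a $p$-group, since otherwise $|N|=2$ and $N$ has an odd number $p^n$ of orbits, contrary to Lemma~\ref{local}(4).

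Suppose that $N$ is not semiregular. By Lemma~\ref{local}, $N$ is transitive on the $5p^n$ edges, is nonabelian, and has order $2^a3^b\cdot5p^n$. So $N=T^k$ for a nonabelian simple group $T$ with $5\mid|T|$. If $p=5$, then a Sylow $5$-subgroup of $N$ is transitive on the $5^{n+1}$ edges, and it is abelian by Proposition~\ref{simple}(1). This gives the excluded graph $K_{5,5}$. Hence $p\ne5$ and $N=T$. For every vertex $u$, the group $T_u$ is transitive on $\G(u)$ and has index $p^n$ or $2p^n$ in $T$.

\medskip\noindent{\bf Case 1:} $p\le3$.

Let $M$ be a maximal subgroup of $T$ containing $T_u$. Its index divides $2p^n$, so Propositions~\ref{simple}(1) and~\ref{max} give $p=3$ and $|T:M|=6$ or $27$. If the index is $6$, then $M\cong D_5$ or $A_5$ has no proper subgroup of $3$-power index, so $T_u=M$ and $\G$ is the excluded graph $K_6$.

Thus $T=\PSU(4,2)$, and every vertex stabilizer fixes one of the $27$ points. Write $M=E\rtimes A_5$ as in Proposition~\ref{max}. Since $3^5\nmid|T|$, the index $|M:T_u|$ divides $6$, and so $|E:E\cap T_u|\le2$. An element of order $5$ of $T_u$ acts irreducibly on $E$, whence $E\le T_u$. Being a normal $2$-subgroup of $T_u$, the group $E$ fixes each $v\in\G(u)$. The point fixed by $T_v$ is then the unique point fixed by $E$, so $T_v\le M$. By connectedness $M$ contains all vertex stabilizers. These generate a nontrivial normal subgroup of $T$, a contradiction.

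\medskip\noindent{\bf Case 2:} $p\ge7$.

Here $n=1$ by Proposition~\ref{simple}(2). Since $T_u$ has an orbit of length $5$, Proposition~\ref{classical}(2) shows that $T$ is not primitive on vertices. Also $T$ has no subgroup of index $2$. So either the orbits of $T$ form a bipartition, or $T$ permutes transitively $p$ blocks of size $2$, none of which contains an edge. By Proposition~\ref{classical}(1), $T$ is $2$-transitive on each part, or on the blocks. In the first case, the $20$ paths of length two from $u$ end equally often at each of the other $p-1$ vertices of its part. In the second, the $10$ edges leaving a block are shared equally among the other $p-1$ blocks. Hence $p-1$ divides $20$, so $p=11$ and $T\le A_{11}$.

A Sylow $11$-subgroup $Q$ of $T$ is semiregular on $\G$ by Lemma~\ref{local}(1). Its normalizer in $A_{11}$ has order $55$, and $N_T(Q)\ne Q$ by Burnside's normal complement theorem. So $Q$ is normalized by an element of order $5$, which must fix one of the $22$ vertices. By Theorem~\ref{cover}, $\G$ is the excluded graph $\CD_{11}$.
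\end{proof}

For $p=2$ the polynomial $\Phi$ is irreducible. The Cayley graphs of the additive groups $R$ and $R/\Phi R$ with respect to $\{1,x,\dots,x^4\}$ are then the hypercube $Q_5=\CGD_{2^4}$ and the folded hypercube $FQ_4$. In both, two edges that meet lie in exactly one $4$-cycle, so only the identity fixes a vertex and all its neighbors. Hence $\Aut(Q_5)=\mz_2^5\rtimes S_5$ and $\Aut(FQ_4)=\mz_2^4\rtimes S_5$.

\begin{theorem}\label{aut}
Let $f$ have degree $n\ge1$, and let $A=\Aut(X(f))$.
\begin{enumerate}
\item[\rm(1)] If $p^n\notin\{5,11,25\}$, then $A=D\rtimes H_f$. If moreover $p$ is odd, then every minimal normal subgroup of $A$ lies in $P$.
\item[\rm(2)] $\Aut(\CD_5)\cong(S_5\times S_5)\rtimes\mz_2$, $\Aut(\CD_{11})\cong\PGL(2,11)$, and $\Aut(\CGD^1_{5^2})$ has a normal subgroup of order $5$ with quotient $(F_{20}\times F_{20})\rtimes\mz_2$.
\end{enumerate}
\end{theorem}

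\begin{proof}
(1) For $p=2$ the graph is $Q_5$, so assume that $p$ is odd. Let $N$ be a minimal normal subgroup of $A$. By Lemma~\ref{minimal}, $NP$ is a $p$-group, and it is normal in the arc-transitive group $N\,N_A(P)$. If it were not semiregular, then by Lemma~\ref{local}(3) its stabilizer $(NP)_0$ would induce on the five neighbors of $0$ a transitive $p$-group normalized by $H_f$. This would force $p=5$ and $H_f\ne S_5$, that is, $p^n=5$ or $25$. So $NP$ is semiregular, and $N\le P$. By Theorem~\ref{normalizer}, it remains to prove that $P\unlhd A$.

Let $p\ne5$ and put $C=C_A(N)$, so that $P\le C\unlhd A$. If $v\in P$ and $xv=v$, then $5v=\Phi v=0$, so $v=0$. Hence $\sigma\notin C$. Now $\langle\sigma\rangle$ is a Sylow $5$-subgroup of $A_0$ and $C_0\unlhd A_0$, so $5\nmid|C_0|$. By Lemma~\ref{local}(3), $C$ is semiregular. Thus $|C:P|\le2$, so $P$ is characteristic in $C$ and normal in $A$.

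Let $p=5$, so that $n\ge3$ and $H_f=S_5$. By Theorem~\ref{normalizer}, $N=I_g/I_f$ for a divisor $g\ne f$ of $f$ with $H_g=S_5$. If $g=1$, as must happen when $n=3$, then $P=N\unlhd A$. Otherwise $n=4$ and $g=(x-1)^3$. Then $A/N$ acts faithfully on $X(f)_N=X(g)$, whose translation group is $P/N$. The case $n=3$ gives $P/N\unlhd A/N$.

(2) The graph $\CD_5$ is $K_{5,5}$. For $\CD_{11}$, evaluation at $\ell$ identifies each part with $\mz_{11}$ and sends the $x^i$ to the nonzero squares, so Proposition~\ref{classical}(3) applies.

For $\CGD^1_{5^2}$ put $y=x-1$, so that $x^i=1+iy+\binom i2y^2$ in $R/I_f$. The vertices $ay+by^2$ and $1+cy+dy^2$ are adjacent exactly when $d-b=\binom{c-a}2$. This says that the point $(a,\,b+\binom{a+1}2)$ lies on the line $Y=cX+d-\binom c2$. So we have the incidence graph of the points and the nonvertical lines of the affine plane over $\mz_5$. Two points have no common neighbor exactly when they lie on a vertical line. Hence the automorphisms preserving each part are the collineations that permute the vertical lines, namely
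\[
(X,Y)\mapsto(rX+r',\ sY+s'X+s''),\qquad rs\ne0 .
\]
Similarly, two lines have no common neighbor exactly when they are parallel. So $A$ permutes the ten sets consisting of the five vertical lines and the five nonvertical parallel classes. The kernel is the group of vertical translations, of order $5$. The collineations induce $F_{20}\times F_{20}$, and the involution $h$ exchanges the two parts.
\end{proof}

In particular, $\CGD^1_{p^2}$ and $\CGD^2_{p^2}$ have automorphism groups of different orders, so no two graphs of Table~\ref{t1} are isomorphic.

\begin{theorem}\label{quotient}
Every connected pentavalent symmetric graph $\G$ of order $2p^n$ is a normal cover of $K_6$, of $FQ_4$, or of a graph in Table~{\rm\ref{t1}}. If $\G$ is basic, it is itself one of these graphs.
\end{theorem}

\begin{proof}
Choose $M\unlhd\Aut(\G)$ maximal subject to having more than two orbits; if $\G$ is basic, then $M=1$. By Lemma~\ref{local}(4), $\G_M$ is pentavalent of order $2p^m$ with $m\ge1$, and $G=\Aut(\G)/M$ acts on it faithfully and arc-transitively. We may assume that $\G_M$ is not $K_6$, $K_{5,5}$ or $\CD_{11}$. By Lemma~\ref{minimal}, a minimal normal subgroup $N$ of $G$ is a semiregular elementary abelian $p$-group, and by the choice of $M$ it has at most two orbits.

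If it has two, Theorem~\ref{cover} applies. Otherwise $p=2$ and $\G_M\cong\Cay(N,S)$, where an automorphism of $N$ of order $5$ permutes the generating set $S$ cyclically. So $N$ is the quotient of $R$ by an ideal, and $S$ is the image of $\{1,x,\dots,x^4\}$. Since $\Phi$ is irreducible and $|N|>2$, the ideal is $0$ or $\Phi R$. Thus $\G_M$ is $\CGD_{2^4}$ or $FQ_4$.
\end{proof}

\begin{theorem}[Feng, Zhou and Li \cite{FZL}]\label{basic}
A connected pentavalent symmetric graph of order $2p^n$ is basic if and only if it is one of the following, and its automorphism group is as shown.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|l|}
\hline
\G & p & \Aut(\G)\\ \hline
K_6 & 3 & S_6\\
FQ_4 & 2 & \mz_2^4\rtimes S_5\\
\CGD_{5^3} & 5 & \GD_{5^3}\rtimes S_5\\
\CD_5 & 5 & (S_5\times S_5)\rtimes\mz_2\\
\CD_{11} & 11 & \PGL(2,11)\\
\CD_p & 5\mid p-1,\ p>11 & D_p\rtimes\mz_5\\
\CGD^2_{p^2} & 5\mid p\pm1 & \GD_{p^2}\rtimes D_5\\
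\CGD_{p^4} & p=3\ \mbox{\rm or}\ p\ge7 & \GD_{p^4}\rtimes S_5\\ \hline
\end{array}
\]
\end{theorem}

\begin{proof}
The automorphism groups are known from Theorem~\ref{aut} and the paragraph before it. So we need only decide which graphs of Theorem~\ref{quotient} are basic.

Those of order $2p$ are basic, because $p$ is odd and a normal subgroup cannot have $p$ orbits, by Lemma~\ref{local}(4). In $\Aut(FQ_4)$ the regular normal subgroup $\mz_2^4$ is self-centralizing and is irreducible under $\sigma$. It therefore lies in every nontrivial normal subgroup, and $FQ_4$ is basic. The graph $\CGD_{2^4}$ is not basic, since translation by $\Phi$ is a central involution of its automorphism group. Nor is $\CGD^1_{5^2}$, by Theorem~\ref{aut}(2).

For the remaining graphs $X(f)$ we have $p$ odd, $n\ge2$ and $p^n\ne25$. By Theorem~\ref{aut}(1), such a graph is basic exactly when $P$ is a minimal normal subgroup of $D\rtimes H_f$. By Theorem~\ref{normalizer}, this fails exactly when $f$ has a divisor $g\ne1,f$ with $H_f\le H_g$. Now consult Table~\ref{t1}. If $H_f=\mz_5$, any linear factor of $f$ is such a divisor. If $H_f=D_5$, there is none. If $H_f=S_5$, there is one only when $p=5$ and $f=\Phi$, namely $g=(x-1)^3$. This leaves precisely $\CGD^2_{p^2}$, $\CGD_{5^3}$, and $\CGD_{p^4}$ with $p=3$ or $p\ge7$.
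\end{proof}

\end{document}
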